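\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oemb}{\mathrm{OEmb}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\Tag}{\mathrm{Tag}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}
\title{On Ramsey hosts for countable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
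\maketitle

\begin{abstract}
Erd\H{o}s, Hajnal and P\'osa proved the induced Ramsey theorem for countably infinite graphs. We show that if there is a strongly compact cardinal, then the theorem holds for all countable hypergraphs, and indeed for all countable relational structures. Without large cardinals, we determine what becomes of their bound $2^{\aleph_0}$ on the size of the host. For graphs it can be lowered to the optimal value $\aleph_1$, while for $k$-uniform hypergraphs with $k\geq 3$ it is independent of ZFC.
\end{abstract}

Ramsey's theorem \cite{Ram} says that whenever the edges of an infinite complete $k$-uniform hypergraph are colored in finitely many colors, some infinite complete subhypergraph is monochromatic. Suppose that we want a monochromatic \emph{induced} copy of some other $k$-uniform hypergraph $\bB$. Call a $k$-uniform hypergraph $\bC$ a \emph{Ramsey host} for $\bB$ if every finite coloring of the edges of $\bC$ yields such a copy. Every finite $\bB$ has a Ramsey host, which can be taken finite once the number of colors is fixed. This is due to Abramson and Harrington \cite{AH} and to Ne\v{s}et\v{r}il and R\"odl \cite{NR}, whose theorems cover all finite ordered relational structures.

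When $\bB$ is countably infinite, a countable host need not exist. For instance, enumerate the vertices of a countable graph, and view each neighborhood as a binary sequence. Color an edge according to whether the enumeration of its endpoints agrees with the lexicographic order of their neighborhoods. Every induced copy of the random graph then sees both colors. The theory of \emph{big Ramsey degrees} keeps the host countable and counts the colors which cannot be avoided. Their number is finite for the Henson graphs by Dobrinen \cite{Dob}, for finitely constrained binary free amalgamation classes by Zucker \cite{Zuc}, and for generic hypergraphs by Balko et al.\ \cite{BCHKV} and Braunfeld et al.\ \cite{BCRHKK}. See Hu \cite{Hu} for recent results in higher arity.

One can instead insist on a single color and allow the host to be uncountable. In 1975, Erd\H{o}s, Hajnal and P\'osa \cite{EHP} proved that every countable graph has a Ramsey host of size at most $2^{\aleph_0}$, and that countable hosts do not always suffice. Hajnal and Komj\'ath \cite{HK} showed that after one Cohen real is added, there is a graph of size $\aleph_1$ with no Ramsey host at all. Shelah \cite{Sh} built a forcing extension in which the induced Ramsey theorem holds for graphs and models of every size, and Hajnal \cite{Haj} treated finite graphs and infinitely many colors in ZFC. Section 4 of Reiher's survey \cite{Rei} describes this line of work.

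These results leave open whether the theorem of Erd\H{o}s, Hajnal and P\'osa extends from graphs to hypergraphs. As far as we know, even for countable $3$-uniform hypergraphs the only positive answer was in Shelah's specially constructed models, and nothing excluded a forcing counterexample like that of \cite{HK}. Our main theorem shows that a standard large cardinal axiom decides the question. The arrow in it refers to order-preserving embeddings (Definition~\ref{Def:Arrow}).

\begin{theoremA}
Suppose there is a strongly compact cardinal. Let $\bB$ be a relational structure on $\omega$, and let $\bA$ be a finite enumerated structure. Then there is a well-ordered structure $\bC$ with $\bC\to(\bB)^{\bA}_r$ for every $r<\omega$. Moreover, for every $k$, every countable $k$-uniform hypergraph has a Ramsey host.
\end{theoremA}

Adding a Cohen real preserves strongly compact cardinals \cite{LS}, so by \cite{HK} one cannot replace ``countable'' by ``of size $\aleph_1$'' here. Our second theorem uses no large cardinals. It closes the gap in \cite{EHP} between $\aleph_1$ and $2^{\aleph_0}$, and it settles the literal extension of that paper's theorem to hypergraphs.

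\begin{theoremB}\mbox{}
\begin{enumerate}
\item One graph of size $\aleph_1$ is a Ramsey host for all countable graphs.
\item For $k\geq 2$, every Ramsey host for the countable generic $k$-uniform hypergraph has size at least $\aleph_{k-1}$.
\item For each $k\geq 3$, the statement ``every countable $k$-uniform hypergraph has a Ramsey host of size at most $2^{\aleph_0}$'' is independent of ZFC.
\end{enumerate}
\end{theoremB}

We fall short of a ZFC proof of Theorem A, and we do not know whether one exists. Our hosts do not omit prescribed substructures, and we do not answer Question 4.15 of \cite{Rei}, which concerns countable graphs and infinitely many colors.

The proof of Theorem A resembles the argument of \cite{Zuc}, from which it takes the pairing of an ultrafilter with the Erd\H{o}s--Rado theorem. There one works in a tree which both splits and codes at every level. Each level carries an \emph{age}, which records what can be built above it, and embeddings are grown one level at a time without changing this record. Following Harrington's proof of the Halpern--L\"auchli theorem, an ultrafilter predicts the colors at later levels, and the Erd\H{o}s--Rado theorem makes the predictions uniform. In our proof the predicted colors play a role analogous to the age. The large set to which the Erd\H{o}s--Rado theorem is applied, which in \cite{Zuc} only indexes a forcing poset, is here the branching of the host. We can therefore homogenize at every level, and the color of a tuple ceases to depend on its envelope. The price is that each level must respect infinitely many predictions, which is why we need a countably complete ultrafilter.

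Several other ingredients are borrowed. The tree $T$ below is a version of the valuation trees of \cite{BCHKV, BCRHKK}. Making a coloring insensitive to one coordinate at a time is the method of Shelah's proof of the Hales--Jewett theorem \cite{ShHJ}, and iterated ultrafilter limits are a standard tool for polarized partition relations. Theorem B(1) modifies the argument of \cite{EHP}. Theorem B(2) combines the coloring above with a theorem of Kuratowski \cite{Kur}, in the spirit of the work of Raghavan and Todor\v{c}evi\'c \cite{RT} on Galvin's problem. The use of a generic host in Theorem B(3) comes from \cite{Sh}.

Section~\ref{Sec:Enum} replaces relational structures by labelings of finite sets. Section~\ref{Sec:Trees} introduces the coding trees, and Section~\ref{Sec:RamseyTrees} proves a Ramsey theorem for them. Section~\ref{Sec:Structures} deduces Theorem A. Section~\ref{Sec:Size} proves Theorem B and depends only on Section~\ref{Sec:Enum}. The set-theoretic facts we use are stated in an appendix.

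\subsection*{Notation}

An ordinal is the set of smaller ordinals. We write $[X]^k$ for the set of $k$-element subsets of $X$, and $f[S]$ for the image of $S$ under $f$. If $\bar x=(x_0,\dots,x_j)$, then $f\bar x=(f(x_0),\dots,f(x_j))$. Copies are always induced. Given an ultrafilter, ``for almost every'' means ``for all members of some set in the ultrafilter.''

\section{Enumerated structures and Ramsey hosts}
\label{Sec:Enum}

\begin{defin}
\label{Def:Arrow}
A relational structure is \emph{enumerated} if its underlying set is an ordinal $\leq\omega$. For structures $\bA$ and $\bC$ on linearly ordered sets, $\oemb(\bA,\bC)$ is the set of order-preserving embeddings of $\bA$ into $\bC$. We write
$$\bC\to(\bB)^{\bA}_r$$
if for every $\chi\colon\oemb(\bA,\bC)\to r$, there is $\eta\in\oemb(\bB,\bC)$ such that $\chi$ is constant on $\eta\circ\oemb(\bA,\bB)$.
\end{defin}

If $\bA$ is a single edge and $\bC$ is a hypergraph of the same uniformity, then $\oemb(\bA,\bC)$ is just the edge set of $\bC$. The next definition lets us treat all languages at once.

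\begin{defin}
\label{Def:Host}
A \emph{labeling} of a set $X$ is a function $v$ from the non-empty finite subsets of $X$ to $\omega$. If $X$ is linearly ordered, the \emph{pattern} of $\{x_0<\dots<x_{k-1}\}\subseteq X$ is the labeling $S\mapsto v(\{x_i:i\in S\})$ of $k$.

Let $k\geq 1$. A well-ordered set $X$ with a labeling $v$ is a \emph{$k$-host} if the following holds. For every labeling $w$ of $\omega$, every labeling $\pi$ of $k$, and every finite coloring $\chi$ of $[X]^k$, there is an increasing map $\eta\colon\omega\to X$ such that:
\begin{enumerate}
\item $v(\eta[S])=w(S)$ for every non-empty finite $S\subseteq\omega$.
\item $\chi(\eta[S])$ is the same for all $S\in[\omega]^k$ whose pattern under $w$ is $\pi$.
\end{enumerate}
\end{defin}

\begin{prop}
\label{Prop:Decode}
Let $X$ be a $k$-host, and let $\bB$ be a relational structure on $\omega$. Then there is a structure $\bC$ on $X$ with $\bC\to(\bB)^{\bA}_r$ for every enumerated $\bA$ of size $k$ and every $r<\omega$. If $\bB$ is a uniform hypergraph, then so is $\bC$.
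\end{prop}

\begin{proof}
For a non-empty finite $S\subseteq\omega$, let $\bB_S$ be the enumerated structure order-isomorphic to the substructure of $\bB$ on $S$. There are countably many such structures. Give them distinct codes in $\omega$, and let $w(S)$ be the code of $\bB_S$.

Let $R$ be a relation symbol, and consider a tuple $(x_{i_1},\dots,x_{i_a})$ whose set of entries is exactly $u=\{x_0<\dots<x_{j-1}\}\subseteq X$. We put this tuple in $R^{\bC}$ iff $v(u)$ codes a structure $\bD$ on $j$ with $(i_1,\dots,i_a)\in R^{\bD}$. If $\bB$ is a uniform hypergraph, then so is every $\bB_S$, and hence so is $\bC$. Any increasing $\eta$ satisfying item 1 of Definition~\ref{Def:Host} belongs to $\oemb(\bB,\bC)$.

We may assume that $\oemb(\bA,\bB)\neq\emptyset$. The images of its members all have the same pattern $\pi$ under $w$. A member of $\oemb(\bA,\bC)$ is determined by its image, so a coloring of $\oemb(\bA,\bC)$ extends to a coloring of $[X]^k$. Now apply Definition~\ref{Def:Host}.
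\end{proof}

\section{Coding trees}
\label{Sec:Trees}

\begin{defin}
\label{Def:Graded}
Let $H=\bigsqcup_{n<\omega}H(n)$. The \emph{height} of $x\in H(n)$ is $\ell(x)=n$. A \emph{transversal} is a non-empty finite sequence from $H$ with strictly increasing heights. We call $H$ a \emph{graded structure} if it is equipped with a function $v$ from its transversals to $\omega$.

The \emph{pattern} of a transversal $\bar x=(x_0,\dots,x_{k-1})$ is the labeling $S\mapsto v((x_i)_{i\in S})$ of $k$. We write $\bar x\sim\bar y$ if $\bar x$ and $\bar y$ have the same sequence of heights and the same pattern. An \emph{embedding} of graded structures is a height-preserving map $e$ with $v(e\bar x)=v(\bar x)$ for every transversal $\bar x$.
\end{defin}

\begin{defin}
\label{Def:Tree}
The \emph{coding tree} $T$ is the graded structure in which $T(n)$ is the set of functions from $\mathcal{P}(n)$ to $\omega$, and
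$$v(t_0,\dots,t_j)=t_j(\{\ell(t_0),\dots,\ell(t_{j-1})\}).$$
In particular $v(t)=t(\emptyset)$. For $t\in T(n)$ and $m<n$, the \emph{link} of $t$ at $m$ is the node $t^m\in T(n)$ given by $t^m(S)=t(S\cup\{m\})$.
\end{defin}

A node of height $n$ describes one way to attach a new point to the points $0,\dots,n-1$. The nodes form a tree under extension, and $T$ is countable.

\begin{exa}
Suppose $s\in T(m)$ and $t\in T(n)$, where $m<n$. The pattern of $(s,t)$ consists of the three numbers $s(\emptyset)$, $t(\emptyset)$ and $t(\{m\})$. It does not record where $s$ and $t$ first disagree, or which of them is larger there. This omitted information is what the coloring in the introduction uses. Our aim is to find copies of $T$ on which a given coloring ignores all such information.
\end{exa}

\begin{prop}
\label{Prop:Link}
Let $(t_0,\dots,t_j)$ be a transversal of $T$ with $j\geq1$ and $\ell(t_0)=m$.
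\begin{enumerate}
\item $v(t_0,\dots,t_j)=v(t_1^m,\dots,t_j^m)$.
\item If $(s_0,\dots,s_j)\sim(t_0,\dots,t_j)$, then $(s_1^m,\dots,s_j^m)\sim(t_1^m,\dots,t_j^m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Both sides of item 1 equal $t_j(\{m,\ell(t_1),\dots,\ell(t_{j-1})\})$. For item 2, apply item 1 to each subsequence consisting of the first term and at least one other term.
\end{proof}

We now describe the graded structures which will serve as hosts, together with a large family of embeddings of $T$ into them.

\begin{defin}
\label{Def:Wide}
Let $\lambda$ be an infinite cardinal. A \emph{tag} is a function from the non-empty finite sequences in $\lambda$ to $\omega$. Write $\Tag$ for the set of tags. The graded structure $H_\lambda$ has levels
$$H_\lambda(n)=\lambda^n\times\omega\times\Tag.$$
We call $d$, $a$ and $b$ the \emph{word}, the \emph{label} and the \emph{tag} of $(d,a,b)$. Given a transversal with entries $x_i=(d_i,a_i,b_i)$ and with $\ell(x_0)=m$, we set
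$$v(x_0)=a_0,\qquad v(x_0,\dots,x_j)=b_0\big(d_1(m),\dots,d_j(m)\big)\quad\text{for }j\geq1.$$
\end{defin}

So the words form the tree $\lambda^{<\omega}$, and a point of height $m$ decides its relations to higher points by reading their letters at position $m$.

\begin{defin}
\label{Def:Step}
A \emph{step} is a pair $p=(b_p,e_p)$, where $b_p\in\Tag$ and $e_p\colon T\to\lambda$ satisfy $b_p(e_p\bar t)=v(\bar t)$ for every transversal $\bar t$ of $T$. Write $P_\lambda$ for the set of steps.

Given $t\in T(n)$ and a sequence $\vec p=(p_0,p_1,\dots)$ of at least $n+1$ steps, we set
$$t[\vec p\,]:=\Big(\big(e_{p_m}(t^m)\big)_{m<n},\ t(\emptyset),\ b_{p_n}\Big)\in H_\lambda(n).$$
For a transversal $\bar t$, we define $\bar t[\vec p\,]$ entry by entry.
\end{defin}

\begin{prop}
\label{Prop:Emb}
If $\vec p$ is an infinite sequence of steps, then $t\mapsto t[\vec p\,]$ is an embedding of $T$ into $H_\lambda$.
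\end{prop}

\begin{proof}
Heights are preserved, and so is $v$ on transversals of length one. If $\bar t=(t_0,\dots,t_j)$ with $j\geq1$ and $\ell(t_0)=m$, then by Proposition~\ref{Prop:Link},
\[v(\bar t[\vec p\,])=b_{p_m}\big(e_{p_m}(t_1^m),\dots,e_{p_m}(t_j^m)\big)=v(t_1^m,\dots,t_j^m)=v(\bar t).\qedhere\]
\end{proof}

\section{A Ramsey theorem for coding trees}
\label{Sec:RamseyTrees}

\textbf{In this section and the next, $\kappa$ is a strongly compact cardinal.} A function is \emph{small} if its range has size less than $\kappa$. Small functions have limits along $\kappa$-complete ultrafilters (Definition~\ref{Def:Limit}).

\begin{theorem}
\label{Thm:Tree}
For every $k<\omega$, there is a graded structure $H$ with the following property. For every small coloring $\chi$ of the transversals of $H$ of length at most $k$, there is an embedding $e\colon T\to H$ such that $\chi(e\bar s)=\chi(e\bar t)$ whenever $\bar s\sim\bar t$ have length at most $k$.
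\end{theorem}

\begin{rem}
Theorem A needs only finite colorings, but the induction needs all small ones.
\end{rem}

\begin{proof}
We induct on $k$. For $k=0$, take $H=T$. Now let $k\geq1$, and suppose that $H'$ works for $k-1$. Set $\theta=|H'|+\kappa$ and $\lambda=\beth_{k-1}(\theta)^+$. We show that $H_\lambda$ works for $k$.

There are three stages. We first use the Erd\H{o}s--Rado theorem and $H'$ to find an ultrafilter on the set of steps. This ultrafilter predicts a color for each transversal of $T$, and we next show that equivalent transversals receive the same prediction. Finally, we choose steps which keep every prediction unchanged.

\begin{lemma}
\label{Lem:Ultra}
There is a $\kappa$-complete ultrafilter $\cU$ on $P_\lambda$ such that the following hold whenever $\bar s$ and $\bar t$ are transversals of $T$ of the same length $j$.
\begin{enumerate}
\item If $j\leq k$ and $f$ is a small function on $\lambda^j$, then $f(e_p\bar s)=f(e_p\bar t)$ for almost every $p$.
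\item If $j\leq k-1$, $\bar s\sim\bar t$, and $g$ is a small function on $\Tag\times\lambda^j$, then $g(b_p,e_p\bar s)=g(b_p,e_p\bar t)$ for almost every $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{Fact:SC}, it suffices to show that any fewer than $\kappa$ of the required equalities hold at a common step $p$. So fix such a family of equalities. As $\kappa$ is inaccessible, a product of fewer than $\kappa$ sets of size less than $\kappa$ has size less than $\kappa$. By combining functions, we may therefore assume that the family involves one small function $f_j$ on $\lambda^j$ for each $1\leq j\leq k$, and one small function $g_j$ on $\Tag\times\lambda^j$ for each $1\leq j\leq k-1$.

Color $\{\alpha_0<\dots<\alpha_{k-1}\}\in[\lambda]^k$ by the sequence $(f_j(\alpha_0,\dots,\alpha_{j-1}))_{1\leq j\leq k}$. By Fact~\ref{Fact:ER}, there is a homogeneous $X\subseteq\lambda$ of order type $\theta^+$. Since $X$ has no largest element, each $f_j$ is constant on the increasing $j$-tuples from $X$.

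As $|H'|\leq\theta$, there is an injection $\iota\colon H'\to X$ with $\iota(x)<\iota(y)$ whenever $\ell(x)<\ell(y)$. Define a tag $b$ by setting $b(\iota\bar x)=v(\bar x)$ for each transversal $\bar x$ of $H'$, and letting $b$ be $0$ on all other sequences.

Now that $b$ is fixed, color each transversal $\bar x$ of $H'$ of length $j\leq k-1$ by $g_j(b,\iota\bar x)$. This coloring is small. Let $e\colon T\to H'$ be the embedding given by the induction hypothesis, and set $p=(b,\iota\circ e)$.

Then $p$ is a step, since $b(\iota e\bar t)=v(e\bar t)=v(\bar t)$. The equalities from item 1 hold at $p$ because $\iota\circ e$ sends transversals to increasing tuples from $X$. Those from item 2 hold by the choice of $e$.
\end{proof}

Fix $\cU$ as in the lemma; all limits below are along $\cU$. Let $\chi$ be a small coloring of the transversals of $H_\lambda$ of length at most $k$.

Let $\vec p=(p_0,\dots,p_{m-1})$ be a finite, possibly empty, sequence of steps. The \emph{age} of $\vec p$ is the following function $\Age_{\vec p}$ on the transversals of $T$ of length at most $k$. If the last entry of $\bar t$ has height $n$, then
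$$\Age_{\vec p}(\bar t):=\begin{cases}
\chi(\bar t[\vec p\,])&\text{if }n<m,\\[1mm]
\displaystyle\lim_{p_m}\cdots\lim_{p_n}\ \chi(\bar t[p_0,\dots,p_n])&\text{if }n\geq m.
\end{cases}$$

\begin{lemma}
\label{Lem:Same}
If $\bar s\sim\bar t$ have length at most $k$, then $\Age_\emptyset(\bar s)=\Age_\emptyset(\bar t)$.
\end{lemma}

\begin{proof}
Write $\bar s=(s_0,\dots,s_j)$ and $\bar t=(t_0,\dots,t_j)$, and let $n_0<\dots<n_j=n$ be their common heights. Note that $s_i(\emptyset)=t_i(\emptyset)$ for each $i\leq j$.

We change $\bar t$ into $\bar s$ one position at a time. Given steps $p_0,\dots,p_n$ and $m\leq n$, let $\bar z^{\,m}$ be the following transversal of $H_\lambda$. Its $i$th entry has height $n_i$, label $t_i(\emptyset)$ and tag $b_{p_{n_i}}$. For $l<n_i$, the letter at position $l$ in the word of this entry is
$$e_{p_l}(s_i^l)\ \text{ if }l<m,\qquad\quad e_{p_l}(t_i^l)\ \text{ if }l\geq m.$$
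Set $c_m=\lim_{p_0}\cdots\lim_{p_n}\chi(\bar z^{\,m})$. Then $c_0=\Age_\emptyset(\bar t)$ and $c_n=\Age_\emptyset(\bar s)$, so it suffices to show that $c_m=c_{m+1}$ for each $m<n$.

Fix $m<n$ and steps $p_0,\dots,p_{m-1}$. Let $I=\{i\leq j:n_i>m\}$, which is non-empty. Set $\bar\sigma=(s_i^m)_{i\in I}$ and $\bar\tau=(t_i^m)_{i\in I}$; these are transversals of $T$. The step $p_m$ enters $\bar z^{\,m}$ and $\bar z^{\,m+1}$ in only two ways.
\begin{itemize}
\item It supplies the letters at position $m$ of the entries indexed by $I$. These letters are $e_{p_m}\bar\tau$ in $\bar z^{\,m}$ and $e_{p_m}\bar\sigma$ in $\bar z^{\,m+1}$. This is the only difference between the two transversals.
\item It supplies the tag $b_{p_m}$ of the entry of height $m$, if there is such an entry.
\end{itemize}
For $b\in\Tag$ and $\bar\alpha\in\lambda^{|I|}$, let $\bar z(b,\bar\alpha)$ be obtained from $\bar z^{\,m}$ by replacing these letters with $\bar\alpha$ and this tag, if present, with $b$. This is still a transversal of $H_\lambda$, and it does not depend on $p_m$. Set
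$$g(b,\bar\alpha)=\lim_{p_{m+1}}\cdots\lim_{p_n}\ \chi(\bar z(b,\bar\alpha)).$$
The function $g$ is small, as its range lies in that of $\chi$. We claim that
\begin{equation}
\label{Eq:Swap}
g(b_{p_m},e_{p_m}\bar\tau)=g(b_{p_m},e_{p_m}\bar\sigma)\quad\text{for almost every }p_m.
\end{equation}
If $m\notin\{n_0,\dots,n_j\}$, then $g$ does not depend on $b$. Since $|I|\leq k$, item 1 of Lemma~\ref{Lem:Ultra} gives \eqref{Eq:Swap}. If $m=n_i$, then $I=\{i+1,\dots,j\}$ has size at most $k-1$. Since $(s_i,\dots,s_j)\sim(t_i,\dots,t_j)$, Proposition~\ref{Prop:Link} gives $\bar\sigma\sim\bar\tau$. So item 2 of Lemma~\ref{Lem:Ultra} gives \eqref{Eq:Swap}.

It follows that $\lim_{p_m}\cdots\lim_{p_n}\chi(\bar z^{\,m})=\lim_{p_m}\cdots\lim_{p_n}\chi(\bar z^{\,m+1})$. As $p_0,\dots,p_{m-1}$ were arbitrary, $c_m=c_{m+1}$.
\end{proof}

\begin{lemma}
\label{Lem:Extend}
For every finite sequence of steps $\vec p$, there is a step $q$ with $\Age_{\vec p^{\,\frown}q}=\Age_{\vec p}$.
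\end{lemma}

\begin{proof}
For each $\bar t$, the definition of the age gives $\Age_{\vec p}(\bar t)=\lim_q\Age_{\vec p^{\,\frown}q}(\bar t)$. So the set of $q$ with $\Age_{\vec p^{\,\frown}q}(\bar t)=\Age_{\vec p}(\bar t)$ belongs to $\cU$. There are countably many $\bar t$, and $\cU$ is countably complete, so these sets have a common member.
\end{proof}

Using Lemma~\ref{Lem:Extend} repeatedly, build an infinite sequence of steps $\vec p$ all of whose finite initial segments have age $\Age_\emptyset$. By Proposition~\ref{Prop:Emb}, the map $e(t)=t[\vec p\,]$ is an embedding of $T$ into $H_\lambda$. Given a transversal $\bar t$ of length at most $k$, a long enough initial segment of $\vec p$ shows that $\chi(e\bar t)=\Age_\emptyset(\bar t)$. By Lemma~\ref{Lem:Same}, $e$ is as required in Theorem~\ref{Thm:Tree}.
\end{proof}

\begin{rem}
The function $g$ in Lemma~\ref{Lem:Same} is itself defined from $\cU$. This is not circular, because Lemma~\ref{Lem:Ultra} provides a single ultrafilter which works for all small functions.
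\end{rem}

\section{Ramsey theorems for structures}
\label{Sec:Structures}

After Theorem~\ref{Thm:Tree}, the color of a transversal with a given pattern depends only on its heights. Ramsey's theorem removes this dependence. We lose nothing by discarding levels, because any infinite set of levels of $T$ codes every labeling of $\omega$.

\begin{theorem}
\label{Thm:Host}
For every $k\geq1$, there is a $k$-host.
\end{theorem}

\begin{proof}
Let $H$ be as in Theorem~\ref{Thm:Tree}. Well-order $H$ so that $\ell(x)<\ell(y)$ implies $x<y$. Identify each transversal with its set of entries, and extend $v$ to a labeling of $H$ by giving all other non-empty finite sets the label $0$.

Let $w$, $\pi$ and $\chi$ be as in Definition~\ref{Def:Host}. Restrict $\chi$ to the transversals of length $k$, color the shorter transversals $0$, and let $e\colon T\to H$ be given by Theorem~\ref{Thm:Tree}. For $M\in[\omega]^k$, let $\xi(M)$ be the common value of $\chi(e\bar t)$ over the transversals $\bar t$ of $T$ with pattern $\pi$ and set of heights $M$, or $0$ if there are none. By Ramsey's theorem, there is an infinite $J=\{j_0<j_1<\cdots\}\subseteq\omega$ with $\xi$ constant on $[J]^k$.

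Define $t_n\in T(j_n)$ by setting
$$t_n(\{j_i:i\in S\})=w(S\cup\{n\})\quad\text{for }S\subseteq n,$$
and letting $t_n$ be $0$ on the other subsets of $j_n$. Then $v((t_n)_{n\in S})=w(S)$ for every non-empty finite $S\subseteq\omega$. So $\eta(n):=e(t_n)$ is increasing and satisfies item 1 of Definition~\ref{Def:Host}. If $S\in[\omega]^k$ has pattern $\pi$, then so does $(t_n)_{n\in S}$. Hence $\chi(\eta[S])=\xi(\{j_n:n\in S\})$, which gives item 2.
\end{proof}

Theorem A follows from Theorem~\ref{Thm:Host} and Proposition~\ref{Prop:Decode}. For its last sentence, take $\bA$ to be a single edge. A finite hypergraph can first be made infinite by adding isolated vertices.

\section{The size of a host}
\label{Sec:Size}

We now drop the large cardinal assumption and prove Theorem B. We begin with graphs. The new feature of the following argument is that the sets of candidate vertices come in sequences, compared modulo an ultrafilter on $\omega$. This lets us work with finite types only.

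Let $\bC$ be a graph. A \emph{type} is a finite partial function $p$ from $\bC$ to $2$. Write $[p]$ for the set of $y\notin\dom(p)$ such that for each $x\in\dom(p)$, $y$ is adjacent to $x$ iff $p(x)=1$. There is a graph of size $\aleph_1$ in which every $[p]$ is uncountable: take the union of an $\omega_1$-chain of countable graphs, where at each stage every type over the current graph is realized by a new vertex. So the next theorem gives Theorem B(1).

\begin{theorem}
\label{Thm:AlephOne}
If $\bC$ is a graph in which $[p]$ is uncountable for every type $p$, then $\bC$ is a Ramsey host for every countable graph.
\end{theorem}

\begin{proof}
Call $X\subseteq\bC$ \emph{dense over $p$} if $X\cap[q]$ is uncountable for every type $q\supseteq p$, and \emph{large} if it is dense over some type. Suppose $X_0\cup X_1$ is dense over $p$ and $X_0$ is not. Then $X_0\cap[q]$ is countable for some $q\supseteq p$, and $X_1$ is dense over $q$. So the sets which are not large form a proper ideal containing the countable sets.

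If $X$ is dense over $p$ and $x\notin\dom(p)$, then $x$ \emph{splits} $X$, meaning that the neighbors and the non-neighbors of $x$ in $X\setminus\{x\}$ both form large sets. Hence, given countably many large sets, all but countably many vertices split every one of them.

Fix an $r$-coloring of the edges of $\bC$, and let $N_c(x)$ be the set of vertices joined to $x$ in color $c$. Fix a non-principal ultrafilter $\cV$ on $\omega$. A \emph{system} is a sequence $Y=(Y_j)_{j<\omega}$ of large sets. Write $Z\leq Y$ if $Z_j\subseteq Y_j$ for almost every $j$. A vertex $x$ is \emph{$c$-good} for $Y$ if $N_c(x)\cap Y_j$ is large for almost every $j$. For a large set $X$, the pair $(X,Y)$ is \emph{$c$-rich} if for every system $Z\leq Y$, the set of $x\in X$ which are not $c$-good for $Z$ is not large.

We claim that for every large $X$ and every system $Y$, there are a large $X'\subseteq X$, a system $Y'\leq Y$ and $c<r$ with $(X',Y')$ $c$-rich. Suppose not. Then for $c=0,\dots,r-1$ in turn, we can shrink $X$ and $Y$ so that no member of $X$ is $c$-good for $Y$. Later shrinking preserves this. At the end, choose $x\in X$ which splits every $Y_j$. For each $j$, one of the sets $N_c(x)\cap Y_j$ is large. So $x$ is $c$-good for $Y$ for some $c$, a contradiction.

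Let $Y^0$ be the constant system with value $\bC$. Given $Y^i$, apply the claim to $Y^i_i$ and $Y^i$. We obtain $X_i\subseteq Y^i_i$, $Y^{i+1}\leq Y^i$ and $c_i<r$ with $(X_i,Y^{i+1})$ $c_i$-rich. After changing $Y^{i+1}$ on a set of indices not in $\cV$, we may assume that $Y^{i+1}_j\subseteq Y^i_j$ for all $j$. The system $X^*=(X_j)_{j<\omega}$ then satisfies $X^*\leq Y^{i+1}$ for every $i$, so $(X_i,X^*)$ is $c_i$-rich. Let $c$ be such that $c_i=c$ for almost every $i$.

Let $\bB$ be a graph on $\omega$. We choose vertices $x_0,x_1,\dots$ recursively. Before choosing $x_n$, we will have systems $Z^s\leq X^*$ for $s\in2^n$ such that the following holds for almost every $j$.
\begin{itemize}
\item[$(*)$] For all $s\in2^n$, $y\in Z^s_j$ and $m<n$: if $s(m)=1$, then $y\in N_c(x_m)$, and if $s(m)=0$, then $y$ is distinct from and not adjacent to $x_m$.
\end{itemize}
Start with $Z^\emptyset=X^*$. At stage $n$, let $t\in2^n$ record which $m<n$ are adjacent to $n$ in $\bB$. Choose an index $i$ such that $c_i=c$, $Z^t_i\subseteq X_i$, and $(*)$ holds at $i$. As $Z^t_i$ is large and $(X_i,X^*)$ is $c$-rich, there is $x_n\in Z^t_i$ which is $c$-good for every $Z^s$ and splits every $Z^s_j$. Let $Z^{s^\frown0}_j$ be the set of non-neighbors of $x_n$ in $Z^s_j\setminus\{x_n\}$. Let $Z^{s^\frown1}_j=N_c(x_n)\cap Z^s_j$ when this set is large, which it is for almost every $j$, and let $Z^{s^\frown1}_j=Z^s_j$ otherwise. This maintains $(*)$.

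By $(*)$, the map $n\mapsto x_n$ is an embedding of $\bB$ whose edges all have color $c$.
\end{proof}

For the lower bound we use one direction of Kuratowski's theorem \cite{Kur}.

\begin{lemma}
\label{Lem:Kuratowski}
If $|X|\leq\aleph_n$, then there are countable sets $W(a)\subseteq X$ for $a\in[X]^n$ such that every $u\in[X]^{n+1}$ has a member $b$ with $b\in W(u\setminus\{b\})$.
\end{lemma}

\begin{proof}
For $n=0$, set $W(\emptyset)=X$. For $n+1$, well-order $X$ so that proper initial segments have size at most $\aleph_n$. Let $W_x$ work for the set of predecessors of $x$, and set $W(a)=W_{\max a}(a\setminus\{\max a\})$. Given $u\in[X]^{n+2}$ with maximum $x$, apply the property of $W_x$ to $u\setminus\{x\}$.
\end{proof}

Let $\bK$ be the countable generic $k$-uniform hypergraph, i.e.\ the unique countable one in which every one-point extension of every finite subset is realized. The vertices realizing any one such extension again have this property, so they form a copy of $\bK$. The next theorem gives Theorem B(2).

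\begin{theorem}
\label{Thm:Lower}
Let $k\geq2$, and let $\bC$ be a $k$-uniform hypergraph of size at most $\aleph_{k-2}$. Then there is a $2$-coloring of the edges of $\bC$ with no monochromatic copy of $\bK$.
\end{theorem}

\begin{proof}
We may assume that the vertex set of $\bC$ is an infinite ordinal. Take $W$ from Lemma~\ref{Lem:Kuratowski} with $n=k-2$. For each $a\in[\bC]^{k-2}$, choose vertices $w^a_i$ with $W(a)\subseteq\{w^a_i:i<\omega\}$. Define $\rho_a\colon\bC\to2^\omega$ by setting $\rho_a(y)(i)=1$ iff $a\cup\{w^a_i,y\}$ is an edge. Write each edge as $a\cup\{y,z\}$, where $y<z$ are its two largest vertices. Give it color $0$ if $\rho_a(y)\leq_{\mathrm{lex}}\rho_a(z)$, and color $1$ otherwise.

Suppose there is a monochromatic copy of $\bK$. Choose one, say $X$, for which $\delta=\sup\{x+1:x\in X\}$ is least. For any one-point extension of a finite subset of $X$, its realizations in $X$ form another monochromatic copy of $\bK$. It follows that $X$ has no largest element and that these realizations are always cofinal in $\delta$.

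Fix $u\in[X]^{k-1}$, and find $b\in u$ with $b\in W(a)$, where $a=u\setminus\{b\}$. Say $b=w^a_i$. By the previous paragraph, we can choose $y_0<y_1<\cdots$ in $X$ above $u$ such that $a\cup\{y_m,y_n\}$ is an edge whenever $m<n$, while $u\cup\{y_n\}$ is an edge iff $n$ is even.

The words $\rho_a(y_n)|_{i+1}$ lie in a finite set, and consecutive ones differ at position $i$. So this sequence of words has both a lexicographic increase and a lexicographic decrease between consecutive terms. Hence the edges $a\cup\{y_n,y_{n+1}\}$ receive both colors, a contradiction.
\end{proof}

In particular, the statement in Theorem B(3) fails under the continuum hypothesis. By Proposition~\ref{Prop:Decode}, the next theorem shows that it is consistent, which completes the proof of Theorem B.

\begin{theorem}
\label{Thm:Cohen}
Let $\lambda=\beth_\omega$, computed in the ground model $V$. After adding $\lambda$ Cohen reals, there is a labeling of $\lambda$ which makes it a $k$-host for every $k\geq1$. This host has size at most $2^{\aleph_0}$.
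\end{theorem}

\begin{proof}
Force with finite partial labelings of $\lambda$. This is a presentation of the forcing which adds $\lambda$ Cohen reals. Let $v$ be the generic labeling, and let $w$, $\pi$ and $\chi\colon[\lambda]^k\to r$ in $V[v]$ be as in Definition~\ref{Def:Host}. Fix a name $\dot\chi$ for $\chi$ which every condition forces to be an $r$-coloring of $[\lambda]^k$.

Work in $V$. For each $u\in[\lambda]^k$, choose a maximal antichain $A_u$ of conditions deciding $\dot\chi(u)$. Let $N(u)\subseteq\lambda$ be the union of all sets labeled by members of $A_u$. By the countable chain condition, $N(u)$ is countable. Color $z=\{\alpha_0<\dots<\alpha_k\}\in[\lambda]^{k+1}$ by the set of $i\leq k$ with $\alpha_i\in N(z\setminus\{\alpha_i\})$. By Fact~\ref{Fact:ER}, there is a homogeneous set of size $\aleph_2$. Its color is empty, since for each $i$ we can fix the other $k$ points in the homogeneous set while leaving uncountably many choices for $\alpha_i$. So there is $X\subseteq\lambda$ of order type $\omega$ with $N(u)\cap X\subseteq u$ for all $u\in[X]^k$.

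Let $v'$ be the restriction of $v$ to the sets not contained in $X$. For $u\in[X]^k$, let $v_u$ be obtained from $v$ by changing the labels of subsets of $u$ so that $u$ has pattern $\pi$. As a finite modification of $v$, this is generic, so it extends a unique member of $A_u$. Let $\chi'(u)$ be the value which that member gives to $\dot\chi(u)$. If $u$ has pattern $\pi$ under $v$, then $\chi'(u)=\chi(u)$.

Every set labeled by a member of $A_u$ is either a subset of $u$ or not a subset of $X$. Hence $\chi'\in V[v']$. By Ramsey's theorem in $V[v']$, there is an infinite $J\subseteq X$ in $V[v']$ with $\chi'$ constant on $[J]^k$.

The restriction of $v$ to the subsets of $X$ is generic over $V[v']$. By density, for every finite $F\subseteq J$ and every $h\colon\mathcal{P}(F)\to\omega$, there is $y\in J$ above $F$ with $v(S\cup\{y\})=h(S)$ for all $S\subseteq F$. So in $V[v]$ we can recursively build an increasing $\eta\colon\omega\to J$ satisfying item 1 of Definition~\ref{Def:Host}. Item 2 holds because $\chi$ agrees with $\chi'$ on the members of $[J]^k$ with pattern $\pi$.
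\end{proof}

\appendix

\section{Appendix: Facts from set theory}

We write $\beth_0(\theta)=\theta$ and $\beth_{n+1}(\theta)=2^{\beth_n(\theta)}$.

\begin{fact}[Erd\H{o}s--Rado \cite{ER}]
\label{Fact:ER}
Let $\theta$ be an infinite cardinal, and let $k\geq1$. Every coloring of $[\beth_{k-1}(\theta)^+]^k$ in at most $\theta$ colors has a homogeneous set of size $\theta^+$.
\end{fact}

A filter is \emph{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets. An uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every proper $\kappa$-complete filter, on any set, extends to a $\kappa$-complete ultrafilter.

\begin{fact}[see \cite{Kan}]
\label{Fact:SC}
Suppose $\kappa$ is strongly compact. Then $\kappa$ is strongly inaccessible. If $\mathcal{S}$ is a family of subsets of a set $P$, any fewer than $\kappa$ of which have a common point, then $\mathcal{S}$ is contained in a $\kappa$-complete ultrafilter on $P$.
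\end{fact}

\begin{defin}
\label{Def:Limit}
Let $\cU$ be a $\kappa$-complete ultrafilter on $P$, and let $f$ be a function on $P$ with fewer than $\kappa$ values. Then there is exactly one $c$ with $f^{-1}(\{c\})\in\cU$, and we write $\lim_pf(p)=c$. An iterated limit $\lim_{p_m}\cdots\lim_{p_n}f(p_m,\dots,p_n)$ is evaluated from the inside out, starting with $p_n$.
\end{defin}

Each limit lies in the range of the function, so iterated limits are well defined. Functions which agree almost everywhere have the same limit. The order of the limits matters in general, and the proof of Theorem~\ref{Thm:Tree} never changes it.

\end{document}
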